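\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rquestion}{Research Question}

\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sI}{\mathbb I}
\newcommand{\sW}{\mathbb W}
\newcommand{\tup}[1]{\mathbf{#1}}

\title{The Dichotomy between FO and L-hard over Finitely Bounded
Homogeneous Structures: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dorochko and Wrona showed that the Constraint Satisfaction Problem (CSP) of a
first-order expansion of a finitely bounded homogeneous model-complete core is
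first-order definable or L-hard under first-order reduction. Their result
extends a theorem of Larose and Tesson on finite structures.

We give a short proof of this dichotomy. It rests on one hardness criterion: the
existence of arbitrarily long unsatisfiable chains of constraints, of bounded
width, in which every inner link is needed. One application of Ramsey's theorem
turns such chains into a reduction from deterministic reachability. If there are
no such chains, two minimal choices yield finite duality. The argument treats
finite and infinite structures at once.
\end{abstract}

{\small\noindent\textit{Keywords:} constraint satisfaction problems, homogeneous
structures, finite duality, first-order definability, L-hardness}

\section{Introduction}

For a relational structure $\sA$, the problem $\csp(\sA)$ asks whether a given
finite set of constraints over the relations of $\sA$ has a solution. When $\sA$
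is finite, this problem is in P or NP-complete, as conjectured by Feder and
Vardi~\cite{FV} and proved by Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}. Bodirsky
and Pinsker conjectured the same for first-order reducts of finitely bounded
homogeneous structures; see~\cite{Book} for background.

There is a second dividing line far below P. For finite structures it was found
by Larose and Tesson~\cite{LT}.

\begin{theorem}[Larose--Tesson]\label{thm:LT}
For every finite structure $\sA$ with a finite signature, $\csp(\sA)$ is
first-order definable or L-hard under first-order reduction.
\end{theorem}

Dorochko and Wrona~\cite{DW} carried this dichotomy over to a large class of
infinite structures. The purpose of this paper is to give a simpler proof of
their theorem.

\begin{theorem}[Main theorem; Dorochko--Wrona]\label{thm:main}
Suppose that $\sB$ is a finitely bounded homogeneous model-complete core and that
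$\sA$ is a first-order expansion of $\sB$ with a finite signature. Then
\begin{itemize}
\item $\csp(\sA)$ is L-hard under first-order reduction, or
\item $\csp(\sA)$ is first-order definable, and so lies in non-uniform
$\mathrm{AC}^0$.
\end{itemize}
\end{theorem}

\subsection{Proof strategy}

\paragraph{Critical chains.}
A chain is a sequence of definable constraints on a fixed finite set of
variables, in which each constraint passes the values of some variables on to
the next. It is \emph{critical} if it is unsatisfiable but becomes satisfiable
when any one inner constraint is dropped. A directed cycle, viewed as an instance
of $\csp(\mathbb Q;<)$, is the example to keep in mind.

\paragraph{Proof sketch for Theorem~\ref{thm:main}.}
A long enough critical chain has a segment that can be repeated at will, and this
gives L-hardness. So suppose that the length of critical chains is bounded for
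each finite set of variables. We then make two minimal choices.
\begin{enumerate}
\item For a locally consistent instance, take a minimal family of relations
witnessing its consistency. The family consists of single orbits, since otherwise
an attempt to shrink it would propagate forever and produce long critical chains.
The orbits can be glued into a solution.
\item For any other instance, take a shortest sentence with a fixed number of
variables that refutes it. Each branch of this sentence is a critical chain, so
the sentence has boundedly many atoms.
\end{enumerate}
Hence finitely many sentences refute all unsatisfiable instances.

\paragraph{Related arguments in other papers.}
The overall plan is that of~\cite{DW}: in the absence of a hardness witness,
local consistency solves the problem and its refutations are shallow. From there
we also take the use of equality-free formulae and the idea of shrinking a
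consistent instance. Proposition~\ref{prop:orbits} is a version of their
argument that a structure without balanced implications has bounded width.
Obstructions of large diameter were related to first-order definability by
Larose, Loten and Tardif~\cite{LLT}. Lutz and Sabellek~\cite{LS} obtain hardness
of ontology-mediated queries by pumping along a long path in a minimal instance.
Using Ramsey's theorem to find a repeatable segment is a familiar device from
automata theory, going back to B\"uchi. Lemma~\ref{lem:glue} is the gluing
argument of Bodirsky and Mottet~\cite{BM}, and Lemma~\ref{lem:family} is the known
link between local consistency and finite-variable logic~\cite{KV,BD}. We prove
both lemmata in the form we need.

\subsection{Significance}

To our knowledge, the proof in~\cite{DW} is the only previous one. It develops
implications between tuples of variables and their compositions, rewrites the
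$(k,\ell)$-minimality algorithm, and extracts $k$-tree formulae from the runs of
that algorithm. None of these is needed here. The saving comes from the choice of
the hardness criterion. Criticality is an immediate consequence of minimality,
and the two places that produce chains need not make them periodic or keep track
of overlapping tuples. All of that is done once, in Lemma~\ref{lem:pump}.

Besides Ramsey's theorem, we rely on two textbook results, stated below as
Theorems~\ref{thm:core} and~\ref{thm:reach}. No result of~\cite{DW} or~\cite{LT}
is assumed.

\subsection{Organization of the paper}

Section~\ref{sect:prelim} fixes the notation and proves two lemmata on orbits.
Section~\ref{sect:hard} shows that long critical chains imply L-hardness.
Section~\ref{sect:easy} shows that their absence implies finite duality and
concludes the proof. Section~\ref{sect:summary} records two by-products.

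\section{Preliminaries}\label{sect:prelim}

\subsection{Structures and formulae}

Structures are non-empty, at most countable, and have finite relational
signatures. The domain of $\sA$ is $A$. A \emph{relation on} a finite set $X$ of
variables is a set $R\subseteq A^X$, and for $Y\subseteq X$ we put
$R|_Y=\{f|_Y : f\in R\}$. The automorphism group $\Aut(\sA)$ acts on $A^X$, and we
write $f\sim g$ if $f$ and $g$ lie in the same orbit. The structure $\sA$ is
\emph{$\omega$-categorical} if each $A^X$ has finitely many orbits. It is a
\emph{model-complete core} if, on each finite set, each endomorphism coincides
with some automorphism.

A structure $\sB$ is \emph{homogeneous} if all isomorphisms between its finite
substructures extend to automorphisms. As the signature is finite, such a
structure is $\omega$-categorical. We call $\sB$ \emph{$\ell$-bounded} if a finite
structure embeds into $\sB$ as soon as all its substructures with at most $\ell$
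elements do, and \emph{finitely bounded} if this holds for some $\ell$. A
\emph{first-order expansion} of $\sB$ adds to $\sB$ relations that are first-order
definable in it.

A \emph{pp-formula} is built from relational atoms, the true atom $\top$ and
equalities by means of $\wedge$ and $\exists$. An \emph{efpp-formula} is a
pp-formula without equalities. The efpp-definable relations are closed under
intersection, projection and adding dummy variables. Definable relations are
unions of orbits, so an $\omega$-categorical structure has only finitely many of
them on each $X$.

\begin{theorem}[Bodirsky~\cite{Cores}; see also~\cite{Book}]\label{thm:core}
In an $\omega$-categorical model-complete core, every orbit of tuples is
pp-definable.
\end{theorem}

\begin{lemma}\label{lem:minimal}
Let $\sA$ be an $\omega$-categorical model-complete core. If $D\subseteq A^X$ is
minimal among the non-empty efpp-definable relations on $X$, then $D$ is an orbit.
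\end{lemma}

\begin{proof}
As observed in~\cite{DW}, the orbit of an injective tuple is efpp-definable. To see
this, take a pp-definition and remove by substitution all equalities involving a
quantified variable. By injectivity, the remaining equalities have the form $x=x$.

Let $f,g\in D$. If $f$ is injective on $Y\subseteq X$, then
$\{h\in D : h|_Y\sim f|_Y\}$ is efpp-definable and contains $f$. It therefore
equals $D$, and $g|_Y\sim f|_Y$. Taking $|Y|=2$, and exchanging the roles of $f$
and $g$, we see that $f$ and $g$ have the same kernel. Taking for $Y$ a set of
representatives of that kernel gives $f\sim g$.
\end{proof}

\subsection{CSPs and local consistency}

An \emph{instance} of $\csp(\sA)$ is a finite structure $\sI$ in the signature of
$\sA$. Its elements are called \emph{variables}, the tuples in its relations are
called \emph{constraints}, and a \emph{solution} is a homomorphism $\sI\to\sA$.

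\begin{definition}
An \emph{$m$-family} for $\sI$ assigns to each set $X$ of at most $m$ variables,
including $X=\emptyset$, a non-empty efpp-definable relation $D_X\subseteq A^X$
such that
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $D_X|_Y=D_Y$ whenever $Y\subseteq X$, and
\item\label{F2} each $f\in D_X$ satisfies all constraints whose variables lie in $X$.
\end{enumerate}
\end{definition}

The following lemma is our only use of finite boundedness.

\begin{lemma}\label{lem:glue}
Let $\sB$ be homogeneous and $\ell$-bounded, and let $\Aut(\sA)=\Aut(\sB)$. Let
$q\ge2$ bound the arities of both structures, and put $m=\max(\ell,2q)$. If an
instance of $\csp(\sA)$ has an $m$-family consisting of orbits, then it has a
solution.
\end{lemma}

\begin{proof}
Consider an equality or an atom in the signature of $\sB$ whose variables lie in
$X$, where $|X|\le m$. By~\ref{F1} and since the members of the family are orbits,
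its truth value under $f\in D_X$ depends neither on $f$ nor on $X$. Call the atom
\emph{forced} if this value is true. As $m\ge3$, forced equality is an equivalence
relation on the variables. Let $W$ be a set of representatives, and write $\bar x$
for the representative of $x$.

The forced atoms define a structure $\sW$ on $W$. For $Y\subseteq W$ with
$|Y|\le m$, each $f\in D_Y$ embeds the substructure on $Y$ into $\sB$. Since
$m\ge\ell$, there is an embedding $e\colon\sW\to\sB$. We check that
$x\mapsto e(\bar x)$ is a solution. Let $X$ be the set of variables of a constraint,
put $\bar X=\{\bar x : x\in X\}$, and take $f\in D_{X\cup\bar X}$. Both $e$ and $f$
embed the substructure on $\bar X$ into $\sB$, so $e=\alpha f$ on $\bar X$ for some
automorphism $\alpha$. Thus $e(\bar x)=\alpha f(\bar x)=\alpha f(x)$ for all
$x\in X$, and $\alpha f$ satisfies the constraint by~\ref{F2}.
\end{proof}

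\subsection{FO-reductions}

We use first-order reductions in the standard sense of~\cite{Imm}. The input is a
finite linearly ordered structure, the elements of the output are tuples of input
elements of a fixed length, and the domain and the relations of the output are
given by first-order formulae. Such reductions compose. A problem is
\emph{L-hard} if every problem in deterministic logarithmic space reduces to it.

\begin{theorem}[{Immerman~\cite[Chapter~3]{Imm}}]\label{thm:reach}
The following problem, \emph{Deterministic Reachability}, is L-hard under
first-order reduction. Given an ordered digraph with vertices $s$ and $t$, decide
whether there is a path from $s$ to $t$ on which all vertices but the last have
out-degree one.
\end{theorem}

Since L is closed under complement, the complement of this problem is L-hard too.

\section{Hardness results}\label{sect:hard}

\begin{definition}[Chain]
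A \emph{chain} of length $n$ in $\sA$ over a finite set $V$ is a sequence
\[
R_0,\ X_1,\ R_1,\ X_2,\ \dots,\ X_n,\ R_n
\]
of sets $X_k\subseteq V$ and relations $R_k\subseteq A^V$, where
$R_0,\dots,R_{n-1}$ are efpp-definable and $R_n$ is pp-definable. A \emph{walk from
$r$ to $s$} is a sequence $a_r,\dots,a_s\in A^V$ such that $a_{k-1}$ and $a_k$ agree
on $X_k$ for $r<k\le s$. It is \emph{valid at $k$} if $a_k\in R_k$, and
\emph{valid} if it is valid at each of $r,\dots,s$.

The chain is \emph{critical} if there is no valid walk from $0$ to $n$, but for each
$0<i<n$ some walk from $0$ to $n$ is valid at all $k\ne i$. We say that $\sA$
\emph{has long chains} if, over some fixed finite $V$, it has critical chains of
unbounded length.
\end{definition}

\begin{example}
In $(\mathbb Q;<)$, let $V=\{p,x,y\}$ and let $n$ be odd. Define $R_0,\dots,R_n$ by
the atoms
\[
p<x,\quad x<y,\quad y<x,\quad \dots,\quad x<y,\quad y<x,\quad x<p,
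\]
and let $X_k$ be $\{p,x\}$ for odd $k$ and $\{p,y\}$ for even $k$. This chain
describes a directed cycle with $n+1$ arcs, so it is critical. Note that the value
of $p$ is carried along the entire chain.
\end{example}

We first cut a long chain into a head $H$, a repeatable step $S$ and a tail $T$.
The set $P$ below consists of the variables that are carried along by the step.

\begin{lemma}\label{lem:pump}
Let $\sA$ be $\omega$-categorical with long chains over $V$. Then there are
$P\subseteq V$, relations $H,T\subseteq A^V$ and $S\subseteq A^V\times A^V$, and
elements $u_k,v_k\in A^V$ for $k\ge0$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{p:def} $H$ is efpp-definable and $T$ is pp-definable. There is an
efpp-formula $\sigma$ such that $(a,b)\in S$ if and only if $a|_P=b|_P$ and
$\sigma(a|_P,a|_{V\setminus P},b|_{V\setminus P})$ holds.
\item\label{p:no} If $a\in H$ and $(a,b)\in S$, then $b\in H$. Moreover,
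$H\cap T=\emptyset$.
\item\label{p:yes} For all $k$, we have $u_k\in H$, $v_k\in T$ and
$(u_k,u_{k+1}),(v_k,v_{k+1})\in S$. All the $u_k$ and $v_k$ have the same
restriction to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a critical chain of length $n$ over $V$. For each $0<i<n$, fix a walk
$a^i_0,\dots,a^i_n$ that is valid at all $k\neq i$. Let $H_k$ be the set of last
entries of valid walks from $0$ to $k$; it is a union of orbits. For $k<l$ put
$P_{k,l}=X_{k+1}\cap\dots\cap X_l$, so that the entries $k$ and $l$ of any walk agree
on $P_{k,l}$. Colour each pair $k<l$ in $\{1,\dots,n-1\}$ by
\[
\bigl(P_{k,l},\ \ H_k,\ \ \text{the orbit of }a^k_l,\ \ \text{the orbit of }a^l_k\bigr).
\]
The number of colours is bounded independently of $n$. If $n$ is large enough,
Ramsey's theorem gives indices $i<r<s<j$ all of whose pairs have the same colour.
The four components of this colour show, respectively, that
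\begin{equation}\label{eq:colour}
P_{r,s}=P_{i,s},\qquad H_r=H_s,\qquad
a^i_r\sim a^i_s\sim a^r_s,\qquad a^j_r\sim a^j_s\sim a^r_i .
\end{equation}
Put $P=P_{r,s}$ and $H=H_r$. Let $S$ consist of the pairs $(a_r,a_s)$ coming from
walks from $r$ to $s$ that are valid at all $k>r$. Let $T$ consist of the first
entries of walks from $s$ to $n$ that are valid at all $k>s$.

For~\ref{p:def}, we describe a walk by variables $(z,k)$ with $z\in V$, using the
same variable for $(z,k-1)$ and $(z,k)$ whenever $z\in X_k$. We conjoin the
definitions of the required relations $R_k$ and quantify the variables that are not
to remain free. This introduces no equalities other than those in the definition of
$R_n$, which only $T$ uses. Different elements of $V$ never share a variable, and
$(z,r)$ and $(z,s)$ are the same variable exactly when $z\in P$.

Property~\ref{p:no} follows by concatenating walks. If $a\in H_r$ and $(a,b)\in S$,
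then $b\in H_s=H$. An element of $H_s\cap T$ would give a valid walk from $0$ to $n$.

For~\ref{p:yes}, put $(u,u')=(a^j_r,a^j_s)$ and $(v,v')=(a^i_r,a^i_s)$. As $j>s$, we
have $u\in H$ and $(u,u')\in S$. As $i<r$, we have $(v,v')\in S$ and $v'\in T$.
By~\eqref{eq:colour}, $u\sim u'$ and $v\sim v'$, so also $v\in T$. The walk $a^r$
has the same restriction to $P=P_{i,s}$ at positions $i$ and $s$, and
so~\eqref{eq:colour} gives
\[
u|_P\ \sim\ a^r_i|_P\ =\ a^r_s|_P\ \sim\ v|_P .
\]
The relations $H,S,T$ are invariant under automorphisms. After applying one
automorphism to both $v$ and $v'$, we may therefore assume that $u|_P=v|_P$. Choose
automorphisms $\gamma,\delta$ with $\gamma u=u'$ and $\delta v=v'$, and put
$u_k=\gamma^ku$ and $v_k=\delta^kv$. Now~\ref{p:yes} follows from invariance and the
fact that the two members of a pair in $S$ agree on $P$.
\end{proof}

\begin{proposition}\label{prop:hard}
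If an $\omega$-categorical structure $\sA$ has long chains, then $\csp(\sA)$ is
L-hard under first-order reduction.
\end{proposition}

\begin{proof}
We reduce from the complement of Deterministic Reachability. Let the input digraph
have vertices $0,\dots,N-1$. If $w\ne t$ has out-degree one, let $h(w)$ be its
out-neighbour, and otherwise let $h(w)=w$. The map $h$ is first-order definable, and
the required path exists if and only if $h^{N-1}(s)=t$.

Apply Lemma~\ref{lem:pump}, and let $\eta$ and $\tau$ be the definitions of $H$ and
$T$. Take one tuple $\tup p$ of variables indexed by $P$ and, for all $0\le w,k<N$,
a tuple $\tup x_{w,k}$ of variables indexed by $V\setminus P$. Consider
\[
\Phi\ =\ \eta(\tup p,\tup x_{s,0})\ \wedge
\bigwedge_{w<N,\ k<N-1}\sigma(\tup p,\tup x_{w,k},\tup x_{h(w),k+1})
\ \wedge\ \tau(\tup p,\tup x_{t,N-1}).
\]
If $h^{N-1}(s)=t$, then $\Phi$ is unsatisfiable. Indeed, by~\ref{p:no} and induction
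on $k$, a satisfying assignment would put each $(\tup p,\tup x_{h^k(s),k})$ into
$H$, whereas the last of these must lie in $T$.

If $h^{N-1}(s)\ne t$, assign to $(\tup p,\tup x_{w,k})$ the value $v_k$ when
$h^{N-1-k}(w)=t$, and the value $u_k$ otherwise. By~\ref{p:yes}, this gives $\tup p$
a single value. The pairs $(w,k)$ and $(h(w),k+1)$ always fall into the same case,
$(s,0)$ receives $u_0\in H$, and $(t,N-1)$ receives $v_{N-1}\in T$. Hence $\Phi$ is
satisfied.

To turn $\Phi$ into an instance, give each conjunct its own copies of its quantified
variables and regard the atoms as constraints. Equalities occur only in the single
copy of $\tau$, and we remove them by identifying a fixed number of variables. Each
variable of the instance is named by two vertices and a tag from a fixed finite set,
which can be coded by a tuple of vertices. The constraints are first-order definable
from $h$, $s$, $t$ and the order. Thus the construction is a first-order reduction.
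\end{proof}

\section{Finite duality}\label{sect:easy}

We now turn to structures without long chains and make the two minimal choices
announced in the introduction.

\subsection{Shrinking a consistent family}

\begin{proposition}\label{prop:orbits}
Let $\sA$ be an $\omega$-categorical model-complete core without long chains. If an
instance has an $m$-family, then it has an $m$-family consisting of orbits.
\end{proposition}

\begin{proof}
Let $V$ be the set of variables of the instance. There are finitely many
$m$-families, so we may choose one, $(D_X)$, that is minimal under componentwise
inclusion. Suppose that one of its members is not an orbit. We construct critical
chains of all lengths over $V$.

Call a pair $(X,C)$ \emph{tight} if $C$ is a non-empty efpp-definable proper subset
of $D_X$ and $C|_Y=D_Y$ for all $Y\subsetneq X$. If $C$ is any non-empty
efpp-definable proper subset of some $D_X$, then $(Y,C|_Y)$ is tight for a minimal
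$Y\subseteq X$ with $C|_Y\neq D_Y$. By Lemma~\ref{lem:minimal}, a tight pair
therefore exists.

Given a tight pair $(X,C)$, replace $D_Z$ by
\[
D_Z[C]=\{f\in D_Z : f|_X\in C\}
\]
for all $Z\supseteq X$. The new family is strictly smaller, consists of non-empty
efpp-definable relations, and satisfies~\ref{F2}. By minimality, it
violates~\ref{F1} for some $Y\subseteq Z$. This cannot happen if $X\subseteq Y$ or
$X\not\subseteq Z$. Hence $X\subseteq Z$, $X\not\subseteq Y$ and
$D_Z[C]|_Y\neq D_Y$. Passing to a minimal such $Y$ makes $(Y,D_Z[C]|_Y)$ tight.
Repeating this step, we obtain tight pairs $(X_k,C_k)$ and sets $Z_k$, for $k\ge1$,
such that
\begin{equation}\label{eq:step}
X_k\cup X_{k+1}\subseteq Z_k,\qquad X_k\not\subseteq X_{k+1},\qquad
C_{k+1}=D_{Z_k}[C_k]\big|_{X_{k+1}} .
\end{equation}

Fix $n\ge2$ and an orbit $O\subseteq D_{X_n}\setminus C_n$, which is pp-definable by
Theorem~\ref{thm:core}. Consider the chain with the sets $X_1,\dots,X_n$ and the
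relations
\[
C_1,\ D_{Z_1},\ \dots,\ D_{Z_{n-1}},\ O,
\]
each made into a relation on $V$ by adding dummy variables. For $1\le k\le n$, the
following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{o:left} The restrictions $a_{k-1}|_{X_k}$, taken over all valid walks from
$0$ to $k-1$, form exactly the set $C_k$. This follows from~\eqref{eq:step} by
induction on $k$.
\item\label{o:right} There is a valid walk from $k$ to $n$ with
$a_k|_{X_k}\in D_{X_k}$. This follows from~\ref{F1} by downward induction on $k$.
\end{enumerate}
By~\ref{o:left} and $C_n\cap O=\emptyset$, there is no valid walk from $0$ to $n$.
Now let $0<i<n$, and take a valid walk $a_{i+1},\dots,a_n$ from~\ref{o:right}. The
set $Y=X_i\cap X_{i+1}$ is a proper subset of $X_i$, so tightness gives
$a_{i+1}|_Y\in D_Y=C_i|_Y$. Hence there is $a_i\in A^V$ that agrees with $a_{i+1}$ on
$X_{i+1}$ and satisfies $a_i|_{X_i}\in C_i$. By~\ref{o:left}, we can put a valid walk
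$a_0,\dots,a_{i-1}$ in front of it. The resulting walk is valid at all $k\ne i$. Thus
the chain is critical for every $n$, a contradiction.
\end{proof}

\subsection{Shortest refutations}

An \emph{$m$-formula} is an efpp-formula that uses only the variables
$z_1,\dots,z_m$, which may be quantified repeatedly. An \emph{$m$-refutation} of an
instance $\sI$ is an $m$-formula without free variables that is true in $\sI$ and
false in $\sA$. Homomorphisms preserve pp-formulae, so an instance with an
$m$-refutation has no solution.

\begin{lemma}\label{lem:family}
Let $\sA$ be $\omega$-categorical. An instance $\sI$ without an $m$-refutation has an
$m$-family.
\end{lemma}

\begin{proof}
For $X=\{x_1,\dots,x_k\}$ with $k\le m$, let $D_X$ consist of all $f\in A^X$ such that
\[
\sI\models\phi(x_1,\dots,x_k)\quad\text{implies}\quad
\sA\models\phi(f(x_1),\dots,f(x_k))
\]
for every $m$-formula $\phi(z_1,\dots,z_k)$. This does not depend on the enumeration
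of $X$, since we may permute the names $z_1,\dots,z_m$. Atoms are $m$-formulae,
so~\ref{F2} holds. By $\omega$-categoricity, $D_X$ is defined by a finite conjunction
$\phi_X$ of $m$-formulae that hold for $(x_1,\dots,x_k)$ in $\sI$.

Let $Y=\{x_1,\dots,x_j\}$ with $j\le k$. Every formula used for $D_Y$ is also used for
$D_X$, so $D_X|_Y\subseteq D_Y$. Conversely, $\exists z_{j+1}\cdots\exists z_k\,\phi_X$
is one of the formulae used for $D_Y$, so $D_Y\subseteq D_X|_Y$. This proves~\ref{F1}.
Finally, $D_\emptyset$ is non-empty because $\sI$ has no $m$-refutation, and hence so
is every $D_X$.
\end{proof}

\begin{proposition}\label{prop:short}
Suppose that $\sA$ does not have long chains, and let $m\geq 1$. Then there is a finite
set $\Sigma$ of efpp-sentences, all false in $\sA$, such that every instance with an
$m$-refutation satisfies a member of $\Sigma$.
\end{proposition}

\begin{proof}
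Put $V=\{z_1,\dots,z_m\}$, and let $n_0$ bound the length of critical chains over $V$.
Let $\phi$ be a shortest $m$-refutation of an instance $\sI$, and consider a branch of
its syntax tree that passes through exactly $n\ge1$ conjunctions. Read the branch
upwards from its leaf $\phi_0=\theta_0$. Up to the order of conjuncts,
\[
\phi=\exists Y_{n+1}\,\phi_n,\qquad
\phi_k=\theta_k\wedge\exists Y_k\,\phi_{k-1}\quad(1\le k\le n),
\]
where the $\theta_k$ are $m$-formulae and the sets $Y_k\subseteq V$ may be empty. Form
the chain in which $R_k\subseteq A^V$ is defined by $\theta_k$ and
$X_k=V\setminus Y_k$. By induction on $k$, the assignments satisfying $\phi_k$ in $\sA$
are exactly the last entries of valid walks from $0$ to $k$. As $\phi$ is false in
$\sA$, there is no valid walk from $0$ to $n$.

For $0<i<n$, deleting the conjunct $\theta_i$ from $\phi$ leaves a shorter sentence that
is still true in $\sI$. It is not an $m$-refutation, so it is true in $\sA$. The same
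induction, with $A^V$ in place of $R_i$, gives a walk from $0$ to $n$ that is valid at
all $k\ne i$. Hence the chain is critical, and $n\le n_0$.

It follows that $\phi$ has at most $2^{n_0}$ occurrences of atoms. It is therefore
equivalent to the existential closure of a conjunction of at most $2^{n_0}$ atoms. Up to
renaming variables there are finitely many such sentences, and we let $\Sigma$ consist
of those that are false in $\sA$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Aut(\sA)=\Aut(\sB)$, and every endomorphism of $\sA$ is an endomorphism of
$\sB$. So $\sA$ is an $\omega$-categorical model-complete core. If it has long chains,
then $\csp(\sA)$ is L-hard by Proposition~\ref{prop:hard}.

Otherwise, take $m$ from Lemma~\ref{lem:glue} and $\Sigma$ from
Proposition~\ref{prop:short}. An instance that satisfies a member of $\Sigma$ has no
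solution. An instance that satisfies no member of $\Sigma$ has no $m$-refutation. It
then has an $m$-family by Lemma~\ref{lem:family}, an $m$-family of orbits by
Proposition~\ref{prop:orbits}, and a solution by Lemma~\ref{lem:glue}. Hence the
first-order sentence $\bigwedge_{\phi\in\Sigma}\neg\phi$ defines $\csp(\sA)$. In other
words, $\sA$ has finite duality. Evaluating this sentence gives circuits of constant
depth and polynomial size.
\end{proof}

\section{Summary and Future Work}\label{sect:summary}

We have shown that a structure covered by Theorem~\ref{thm:main} either has long
chains, and then an L-hard CSP, or has finite duality. The proof has two by-products.

First, we used only that $\sA$ is a model-complete core with the same automorphisms as
some finitely bounded homogeneous structure $\sB$. This is true of every finite core:
let $\sB$ be its expansion by all orbits of tuples of length at most $|A|$, which is
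homogeneous and $(|A|+1)$-bounded. A finite structure has the same CSP as its core, so
Theorem~\ref{thm:LT} follows as well.

Second, Propositions~\ref{prop:hard} and~\ref{prop:short} need neither cores nor
homogeneity. Together they give the dichotomy for every $\omega$-categorical structure
with a finite signature such that, for some $m$, all unsatisfiable instances have an
$m$-refutation. This is the bounded width condition studied in~\cite{BD}.

The argument does not cover all structures in the scope of the Bodirsky--Pinsker
conjecture, because Lemma~\ref{lem:glue} needs $\sA$ and $\sB$ to have the same orbits.
By the second by-product, a positive answer to the following question would close the
gap.

\begin{rquestion}
Let $\sA$ be a finite-signature first-order reduct of a finitely bounded homogeneous
structure, and suppose that $\sA$ does not have long chains. Is there an $m$ such that
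every unsatisfiable instance of $\csp(\sA)$ has an $m$-refutation?
\end{rquestion}

\end{document}
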